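\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Stability of Quantum Filtering Evolutions]{Quantum Stochastic Filtering Evolutions:\\ Stability, Ergodicity, Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum filtering flows whose posterior state forgets the initial state are characterized, in any separable Hilbert space and without conditions on the stochastic generator. If the averaged dynamics has relatively compact orbits, the only obstruction is a dark pair: two states with the same output law whose posterior states remain orthogonal. If the averaged dynamics relaxes, the absence of dark pairs is also equivalent to unique ergodicity of the filter, and it is automatic when all detectors have efficiency less than one. The watchdog effect is proved for the continuous position measurement of a quadratic Hamiltonian perturbed by bounded and many-body Coulomb potentials. At every positive efficiency the initial state is forgotten exponentially fast, and at unit efficiency every mixed state collapses to a pure one.
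\end{abstract}
\maketitle

\section*{Introduction}

A continuously observed quantum system is described by a stochastic flow of completely positive maps. Belavkin \cite{Bel} studied the generators of these flows, their construction from unbounded coefficients, and their dilations. The physical purpose of such a flow is to assign to the measurement record a posterior state $\pi_t^\rho$, which also depends on the initial state $\rho$. Since $\rho$ is usually unknown, one wants to know whether the record alone determines the state in the long run:
\begin{equation*}
\|\pi_t^\rho-\pi_t^\sigma\|\longrightarrow0\qquad(t\to\infty).\tag{$*$}
\end{equation*}
This property is called stability of the filter. For a perfect measurement it implies the collapse of mixed states to pure ones.

For the position measurement of a free particle, this watchdog effect was found by Belavkin and Staszewski \cite{BS}, and was established for general initial data by Kolokoltsov \cite{Kol} and by Bassi, D\"urr and Kolb \cite{BDK}. These works use the explicit Gaussian solution. The general theory has been developed mainly in finite dimension. There, purification was characterized in \cite{BP,MK}, and unique ergodicity for perfect measurements was proved in \cite{BFPP}. For imperfect measurements the fidelity is a submartingale \cite{APR}, and a criterion for $(*)$ for irreducible channels is given in \cite{ABBP}. In infinite dimension, van Handel \cite{vHq} obtained stability of the expectations of individual observables from an observability condition, and Girotti and Vitale \cite{GV} studied purification and showed that the finite-dimensional criterion can fail. The classical counterparts are Blackwell's problem for hidden Markov chains \cite{Kai,CvH} and the ergodic theorem for filters with nondegenerate noise \cite{Kun,vHc}.

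Here we treat the flows of \cite{Bel} with arbitrary, in general unbounded, generators. The results are as follows.
\begin{enumerate}
\item If the averaged semigroup has relatively compact orbits, then $(*)$ holds if and only if there is no dark pair. No irreducibility is needed, and in finite dimension the convergence is then exponential (Theorem \ref{stab}).
\item If the averaged semigroup relaxes to a stationary state, the same condition is necessary and sufficient for the filter to have a unique stationary law (Theorem \ref{erg}).
\item Every such relaxing system, observed by homodyne or counting detectors of efficiencies less than one, has a stable and uniquely ergodic filter (Theorem \ref{ineff}). This is the quantum analog of the theorem of Kunita and van Handel.
\item For position measurement, where in general no stationary state exists, $(*)$ holds exponentially fast at every positive efficiency. The admissible potentials include all bounded ones and those of all atoms and molecules (Theorem \ref{dog}).
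\end{enumerate}
To our knowledge the first three results are new in infinite dimension, and the last is new beyond quadratic Hamiltonians. We do not treat potentials of faster than quadratic growth in the last result.

The main tool is the function
\begin{equation*}
m(\delta)=(\Tr\delta_+\,\Tr\delta_-)^{1/2}
\end{equation*}
of a self-adjoint trace class operator $\delta=\delta_+-\delta_-$. For a difference of two rank one positive operators it is the norm of an exterior product, which is the quantity used in \cite{BFPP} for perfect measurements. We show that $m$ is a supermartingale along every filtering flow, and that it is uniformly contracted under an inequality of Doeblin--Fortet type. The idea of replacing ergodicity by observability, used in Section 5, comes from van Handel \cite{vHq,vHu}.

\section{Filtering flows and posterior states}

Throughout, $\mathcal H$ is a separable Hilbert space, $\mathcal T$ is the real Banach space of self-adjoint trace class operators with the trace norm, and $\mathcal S\subset\mathcal T$ is the set of states.

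1. Let $(\Omega,P)$ be the canonical space of a process with stationary independent increments, such as a family of Wiener and Poisson processes. Let $\Omega_t$ be the space of records on $[0,t]$, so that $\Omega_{s+t}=\Omega_s\times\Omega_t$ as probability spaces, and write $\E$ for the mean under $P$. A \emph{filtering flow} is a family of positive linear maps $\Phi_t:\mathcal T\to L^1(\Omega_t;\mathcal T)$, strongly continuous in $t$, with $\Phi_0$ the identity and
\begin{equation}\label{flow}
\E\Tr\Phi_t\rho=\Tr\rho,\qquad
(\Phi_{s+t}\rho)(\omega,\omega')=\Phi_t\big((\Phi_s\rho)(\omega)\big)(\omega').
\end{equation}
This is the Schr\"odinger picture of the filtering dynamics of \cite[Section 2]{Bel}. Positivity gives $\E\|\Phi_t\delta\|\le\|\delta\|$. The \emph{averaged semigroup} is $T_t\rho=\E\Phi_t\rho$. Sections 1--3 apply equally in discrete time, with independent identically distributed records.

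For example, suppose that the stochastic wave equation
\begin{equation}\label{wave}
\dd V_t+KV_t\,\dd t=\sum_jL_jV_t\,\dd X^j,\qquad V_0=I,
\end{equation}
with Wiener or compensated Poisson processes $X^j$, is solved by an isometric cocycle $V_t:\mathcal H\to L^2(\Omega_t;\mathcal H)$. Then $\Phi_t(|\psi\rangle\langle\psi|)=|V_t\psi\rangle\langle V_t\psi|$ is a filtering flow. The operators $K,L_j$ may be unbounded.

2. For $\rho\in\mathcal S$ the martingale $\ell_t^\rho=\Tr\Phi_t\rho$ is the density on $\Omega_t$ of the \emph{output law} $P^\rho$, whose mean is denoted by $\E^\rho$. The \emph{posterior state} is $\pi_t^\rho=\Phi_t\rho/\ell_t^\rho$, and $\E^\rho\pi_t^\rho=T_t\rho$. Since $P^\rho$ is affine in $\rho$, every event $A\subseteq\Omega$ determines an operator $0\le R(A)\le I$ with $P^\rho(A)=\Tr\rho R(A)$. Hence $P^\rho\ll P^\sigma$ whenever the support of $\rho$ lies in that of $\sigma$, in particular for all $\rho$ if $\sigma$ is faithful. By (\ref{flow}),
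\begin{equation}\label{markov}
P^\rho(A)=\E\Tr\big[(\Phi_t\rho)(\omega)R(A_\omega)\big],
\end{equation}
where $A_\omega$ is the section of $A$ at $\omega\in\Omega_t$.

The flow is \emph{stable} if $(*)$ holds $P^\rho$-almost surely whenever $P^\rho\ll P^\sigma$. It is \emph{exponentially stable} if there is $\gamma>0$ such that, for all such pairs,
\begin{equation*}
\limsup_{t\to\infty}t^{-1}\log\|\pi_t^\rho-\pi_t^\sigma\|\le-\gamma\qquad P^\rho\text{-a.s.}
\end{equation*}
Almost sure limits are taken along an arbitrary fixed countable set of times. For right-continuous versions this gives the limits along all times.

Two states $\rho_+,\rho_-$ form a \emph{dark pair} if
\begin{equation*}
P^{\rho_+}=P^{\rho_-}\qquad\text{and}\qquad\pi_t^{\rho_+}\pi_t^{\rho_-}=0\quad\text{a.s. for every }t\ge0.
\end{equation*}
Such a pair stores a bit which is never damaged and never revealed. Two orthonormal vectors in a dark subspace in the sense of \cite{MK} give an example.

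3. We call $T$ \emph{tight} if every orbit $\{T_t\rho:t\ge0\}$ is relatively compact in $\mathcal T$, and \emph{relaxing} if all $T_t\rho$, $\rho\in\mathcal S$, converge to one state. A relaxing semigroup is tight. For $a\ge0$ and an orthoprojector $Q$, the identity $a-QaQ=(I-Q)a+Qa(I-Q)$ and the Schwarz inequality give
\begin{equation}\label{gentle}
\|a-QaQ\|\le2\big(\Tr a\,\Tr(I-Q)a\big)^{1/2}.
\end{equation}
Thus the order intervals of $\mathcal T$ are compact. Consequently $T$ is also tight if it has a faithful stationary state $\sigma$, since the states dominated by multiples of $\sigma$ are dense.

\begin{proposition}\label{tight}
Let $\mathcal C\subseteq\mathcal S$ be relatively compact and $\varepsilon>0$. There is a compact set $\mathcal K\subset\mathcal T$ with the following property. If $a,b\ge0$ are random operators, and $a+b$ is a state whose mean lies in $\mathcal C$, then $a-b\in\mathcal K$ with probability at least $1-\varepsilon$.
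\end{proposition}

\begin{proof}
Choose finite rank orthoprojectors $Q_k$, $k\ge1$, with $\Tr(I-Q_k)\sigma\le4^{-k}\varepsilon$ on $\mathcal C$. By Markov's inequality, with probability at least $1-\varepsilon$ we have $\Tr(I-Q_k)(a+b)\le2^{-k}$ for all $k$. By (\ref{gentle}), the differences $a-b$ obeying these inequalities form a totally bounded set.
\end{proof}

\section{Dark pairs and stability}

1. The formula $\Tr\delta_+=\max\{\Tr B\delta:0\le B\le I\}$ shows that $\Tr\delta_+$ is increasing in $\delta$, that $\Tr\delta_-$ is decreasing, and that both are $1$-Lipschitz. Therefore
\begin{equation}\label{mab}
m(a-b)\le(\Tr a\,\Tr b)^{1/2}\qquad(a,b\ge0).
\end{equation}
If equality holds and $a,b\ne0$, then $\Tr B(a-b)=\Tr a$ for the support $B$ of $(a-b)_+$. This forces $Ba=a$ and $Bb=0$, so that $ab=0$. Put
\begin{equation*}
M_t(\delta)=\E\,m(\Phi_t\delta).
\end{equation*}

\begin{proposition}\label{Mprop}
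The process $m(\Phi_t\delta)$ is a $P$-supermartingale. Thus $M_t(\delta)$ decreases from $m(\delta)$ to a limit $M(\delta)$. The functions $m,M_t,M$ are continuous and positively homogeneous, and
\begin{equation}\label{harm}
M_{s+t}(\delta)=\E M_t(\Phi_s\delta),\qquad M(\delta)=\E M(\Phi_s\delta).
\end{equation}
If $M(\delta)=m(\delta)>0$, then $\delta_\pm/\Tr\delta_\pm$ form a dark pair.
\end{proposition}

\begin{proof}
By (\ref{mab}) and the Schwarz inequality,
\begin{equation}\label{chain}
M_t(\delta)\le\E\big(\Tr\Phi_t\delta_+\,\Tr\Phi_t\delta_-\big)^{1/2}\le m(\delta).
\end{equation}
By (\ref{flow}), the conditional mean of $m(\Phi_{s+t}\delta)$ given the record up to $s$ is $M_t(\Phi_s\delta)$. This gives the supermartingale property and (\ref{harm}). We have
\begin{equation*}
|m(\delta)-m(\delta')|^2\le|m(\delta)^2-m(\delta')^2|\le\|\delta-\delta'\|\,(\|\delta\|+\|\delta'\|),
\end{equation*}
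and by the Schwarz inequality the outer bound also holds for $M_t$ and $M$.

If $M(\delta)=m(\delta)>0$, both inequalities in (\ref{chain}) are equalities for every $t$. The second says that the two normalized states have the same likelihood. The first then says that their posterior states are orthogonal.
\end{proof}

\begin{proposition}\label{Mstab}
If $M=0$, the flow is stable. If $M_t\le Ce^{-2\gamma t}m$ for some $C,\gamma>0$, it is exponentially stable.
\end{proposition}

\begin{proof}
Let $P^\rho\ll P^\sigma$, and put $\Lambda_t=\ell_t^\rho/\ell_t^\sigma$ and $\Delta_t=\pi_t^\rho-\pi_t^\sigma$. For $N>0$ the process
\begin{equation*}
Z_t=\int_0^Nm(\Lambda_t\pi_t^\rho-a\pi_t^\sigma)\,\dd a
=\frac1{\ell_t^\sigma}\int_0^Nm\big(\Phi_t(\rho-a\sigma)\big)\,\dd a
\end{equation*}
is a nonnegative $P^\sigma$-supermartingale, with mean at most $\int_0^NM_t(\rho-a\sigma)\,\dd a$. If $M=0$, then $Z_t\to0$ almost surely. Under the second hypothesis, the maximal inequality on the intervals $[n,\infty)$ and the Borel--Cantelli lemma give $\limsup t^{-1}\log Z_t\le-2\gamma$.

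Put $c=\Lambda_t\|\Delta_t\|/4\le\Lambda_t/2$. The positive and negative parts of $\Lambda_t\Delta_t$ both have trace $2c$. So for $|a-\Lambda_t|\le c$ both parts of $\Lambda_t\Delta_t+(\Lambda_t-a)\pi_t^\sigma$ have trace at least $c$. Hence
\begin{equation*}
(\Lambda_t\|\Delta_t\|)^2\le8Z_t\qquad\text{whenever }3\Lambda_t\le2N.
\end{equation*}
Under $P^\rho$ the ratio $\Lambda_t$ converges to $\dd P^\rho/\dd P^\sigma\in(0,\infty)$. Since $N$ is arbitrary, both assertions follow.
\end{proof}

2. The quantity $O_t(\delta)=\E|\Tr\Phi_t\delta|$ measures how much of $\delta$ is visible in the record. It increases with $t$, and $O_{s+t}(\delta)=\E O_t(\Phi_s\delta)$. The next condition says that an invisible perturbation must contract.

\begin{proposition}\label{DF}
Suppose that for some $t_0>0$, $\theta<1$ and $C<\infty$,
\begin{equation}\label{df}
\E\|\Phi_{t_0}\delta\|\le\theta\|\delta\|+C\,O_{t_0}(\delta)\qquad(\delta\in\mathcal T).
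\end{equation}
Then the flow is exponentially stable.
\end{proposition}

\begin{proof}
We show that $M_{t_0}\le rm$ for some $r<1$. Then (\ref{harm}) gives $M_{nt_0}\le r^nm$, and Proposition \ref{Mstab} applies.

By symmetry and homogeneity it suffices to take $\delta=\rho_+-s\rho_-$, where $\rho_\pm$ are orthogonal states and $0<s\le1$. Then $m(\delta)=\sqrt s$. Write $\Phi=\Phi_{t_0}$, $\ell^\pm=\Tr\Phi\rho_\pm$ and $\beta=\E(\ell^+\ell^-)^{1/2}$. By (\ref{chain}), $M_{t_0}(\delta)\le\sqrt s\,\beta$.

On the other hand, $s\Phi(\rho_+-\rho_-)\le\Phi\delta\le\Phi\rho_+$, so that
\begin{equation*}
m(\Phi\delta)^2\le s\,\ell^+\Tr\big(\Phi(\rho_+-\rho_-)\big)_-.
\end{equation*}
The last factor has mean $\frac12\E\|\Phi(\rho_+-\rho_-)\|$, because $\E(\ell^+-\ell^-)=0$. The Schwarz inequality gives $\E|\ell^+-\ell^-|\le2(1-\beta^2)^{1/2}$. Using it once more, together with (\ref{df}), we obtain
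\begin{equation*}
M_{t_0}(\delta)\le\sqrt s\,\min\Big\{\beta,\big(\theta+C(1-\beta^2)^{1/2}\big)^{1/2}\Big\}.
\end{equation*}
The minimum is continuous in $\beta\in[0,1]$ and is everywhere less than $1$.
\end{proof}

3. We can now characterize stability.

\begin{theorem}\label{stab}
A filtering flow with tight averaged semigroup is stable if and only if it has no dark pair. If $T_{t_1}\mathcal S$ is relatively compact for some $t_1$, in particular if $\dim\mathcal H<\infty$, then stability implies exponential stability.
\end{theorem}

\begin{proof}
For a dark pair put $\sigma=(\rho_++\rho_-)/2$. Then $P^\sigma=P^{\rho_+}$ and
\begin{equation}\label{mid}
\pi_t^\sigma=(\pi_t^{\rho_+}+\pi_t^{\rho_-})/2.
\end{equation}
Thus $\|\pi_t^{\rho_+}-\pi_t^\sigma\|=1$ for all $t$, and the flow is not stable.

For the converse, by Proposition \ref{Mstab} it suffices to produce a dark pair when $M\ne0$. Let $\|\delta\|=1$ and $c=M(\delta)>0$. Put $\sigma=|\delta|$ and $\delta_t=\Phi_t\delta/\ell_t^\sigma$. The operator $\delta_t$ is the difference of two positive operators whose sum is $\pi_t^\sigma$, so $m(\delta_t)\le1/2$. By homogeneity and (\ref{harm}),
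\begin{equation*}
\E^\sigma m(\delta_t)=M_t(\delta)\downarrow c,\qquad\E^\sigma M(\delta_t)=c.
\end{equation*}
Therefore $m(\delta_t)-M(\delta_t)\ge0$ tends to zero in mean, while $m(\delta_t)\ge c/2$ with probability at least $c$. By Proposition \ref{tight} there is a compact set $\mathcal K$ which contains each $\delta_t$ with probability at least $1-c/2$. Selecting suitable records, we find points $x_n\in\mathcal K$ with
\begin{equation*}
m(x_n)\ge c/2,\qquad m(x_n)-M(x_n)\to0.
\end{equation*}
A limit point $x$ satisfies $M(x)=m(x)>0$, and gives a dark pair by Proposition \ref{Mprop}.

Finally, let $T_{t_1}\mathcal S$ be relatively compact and the flow stable. Then $T$ is tight, and $M=0$ by what was just proved. Apply Proposition \ref{tight} to $\mathcal C=T_{t_1}\mathcal S$ with $\varepsilon=1/4$. For all $\delta$ of norm one,
\begin{equation*}
M_{t_1+t}(\delta)=\E^{|\delta|}M_t(\delta_{t_1})\le\sup_{\mathcal K}M_t+1/8.
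\end{equation*}
By Dini's theorem the right side is at most $1/4$ for large $t$. Since $\|x\|\le|\Tr x|+2m(x)$, we obtain (\ref{df}) with $\theta=1/2$ and $C=1$.
\end{proof}

Tightness cannot simply be omitted. Take discrete time and no observation, so that $\pi_t^\rho=T_t\rho$. Let a classical particle on $\mathbb N$ move one step to the right with probability $1/2$ and otherwise stay. Let it carry a qubit, which is completely depolarized with probability $2^{-n-1}$ at each step spent at site $n$. Any two states eventually overlap, so there is no dark pair. But with positive probability the qubit is never depolarized, so it is not forgotten.

\section{Stationary laws of the posterior state}

By (\ref{flow}), $\pi_t^\rho$ is under $P^\rho$ a Markov process on $\mathcal S$, with transition operators $\Pi_tF(\rho)=\E^\rho F(\pi_t^\rho)$. The following theorem answers Blackwell's question for this process.

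\begin{theorem}\label{erg}
If $T$ is relaxing, the following are equivalent.
\begin{enumerate}
\item[(i)] There is no dark pair.
\item[(ii)] The flow is stable.
\item[(iii)] The law of $\pi_t^\rho$ converges weakly to a limit independent of $\rho$.
\item[(iv)] $\Pi$ has exactly one invariant probability measure.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an equicontinuity property, as in the classical case \cite{Kai}. Let $F$ be $1$-Lipschitz on $\mathcal S$ with $|F|\le1$. Its homogeneous extension $\widetilde F(a)=F(a/\Tr a)\Tr a$ is $3$-Lipschitz on the positive cone. Since $\Pi_tF(\rho)=\E\widetilde F(\Phi_t\rho)$, we get
\begin{equation}\label{lip}
|\Pi_tF(\rho)-\Pi_tF(\rho')|\le3\|\rho-\rho'\|\qquad(t\ge0).
\end{equation}
So $\Pi$ is Feller. For each $\rho$ the laws of $\pi_t^\rho$ are tight by Proposition \ref{tight}. By the Krylov--Bogoliubov argument their time averages have limit points, all of which are invariant. Fix an invariant measure $\nu$. Its barycenter is the stationary state $\sigma$ of $T$.

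Theorem \ref{stab} gives (i)$\Rightarrow$(ii). Assume (ii), and let $\lambda$ be a probability measure on $\mathcal S$ with barycenter $b$. Then $P^b=\int P^\rho\lambda(\dd\rho)$, and $\lambda$-almost every $\rho$ is supported in the support of $b$. By dominated convergence,
\begin{equation*}
\Big|\int\Pi_tF\,\dd\lambda-\Pi_tF(b)\Big|\le\int\E^\rho\|\pi_t^\rho-\pi_t^b\|\,\lambda(\dd\rho)\longrightarrow0.
\end{equation*}
Taking $\lambda=\nu$ gives $\Pi_tF(\sigma)\to\nu(F)$. Taking for $\lambda$ the law of $\pi_s^\rho$ gives $\Pi_{s+t}F(\rho)-\Pi_tF(T_s\rho)\to0$. With (\ref{lip}) this yields
\begin{equation*}
\limsup_{t\to\infty}|\Pi_tF(\rho)-\nu(F)|\le3\|T_s\rho-\sigma\|
\end{equation*}
for every $s$, which proves (iii). Clearly (iii) implies (iv).

Assume (iv). Then all the time averages converge to $\nu$. Suppose that $\rho_\pm$ is a dark pair, with midpoint $b$, and take $F(\rho)=\Tr\rho^2$. By (\ref{mid}) and orthogonality,
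\begin{equation*}
\Pi_tF(b)=\tfrac14\big(\Pi_tF(\rho_+)+\Pi_tF(\rho_-)\big).
\end{equation*}
Averaging in time gives $\nu(F)=\nu(F)/2$, which is impossible since $F>0$.
\end{proof}

\section{Flows with inefficient detection}

1. Let $\Phi$ be a filtering flow driven by a finite or countable family $X=(X^j)$ of independent Wiener and Poisson processes. A detector of efficiency $\eta_j\in[0,1]$ replaces a Wiener channel by
\begin{equation*}
Y^j=\sqrt{\eta_j}\,X^j+\sqrt{1-\eta_j}\,X'^j,
\end{equation*}
where $X'^j$ is an independent Wiener process. In a Poisson channel it retains each count independently with probability $\eta_j$. An unobserved channel has $\eta_j=0$. The pair $(X,Y)$ has stationary independent increments, so
\begin{equation*}
\Phi_t^\eta\rho=\E[\Phi_t\rho\mid Y]
\end{equation*}
is a filtering flow driven by $Y$, with the same averaged semigroup $T$. For (\ref{wave}) it gives the usual filter with imperfect detection.

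Let $\Gamma(\eta)$ be the second quantization of $\operatorname{diag}(\eta_j)$, acting on the chaos decomposition of $L^2(\Omega_t)$. Let $X_1,X_2$ be copies of $X$ which are conditionally independent given $Y$. Mehler's formula for Wiener and Poisson processes (for the latter see \cite[Chapter 20]{LP}) says that $\Gamma(\eta)$ is a symmetric Markov operator, with
\begin{equation}\label{mehler}
P(X_1\in A,\ X_2\in B)=\langle1_A,\Gamma(\eta)1_B\rangle.
\end{equation}
The joint law of $X_1,X_2$ can be singular with respect to the product law. Nevertheless it charges every rectangle, by the following standard argument (compare \cite[Theorem XIII.44]{RS}).

\begin{proposition}\label{rect}
If all $\eta_j<1$ and $P(A),P(B)>0$, then $\langle1_A,\Gamma(\eta)1_B\rangle>0$.
\end{proposition}

\begin{proof}
The operators $\Gamma_s=\Gamma(\eta^s)$, $s>0$, form a semigroup of symmetric Markov operators, and $\langle h,\Gamma_sh\rangle\ge(\E h)^2$ for real $h$. For $g\ge0$, put $h=g1_{\{\Gamma_sg=0\}}$. Then $\langle h,\Gamma_sh\rangle\le\langle h,\Gamma_sg\rangle=0$, so $h=0$. Thus $\Gamma_sg>0$ wherever $g>0$, and the sets $\{\Gamma_s1_B>0\}$ increase with $s$.

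If $f(s)=\langle1_A,\Gamma_s1_B\rangle$ vanished at $s=1$, it would therefore vanish on $(0,1]$. Being analytic for $s>0$, it would vanish identically. But $f(s)\to P(A)P(B)$ as $s\to\infty$.
\end{proof}

2. With inefficient detectors, the orthogonality in a dark pair becomes a property of the averaged semigroup alone.

\begin{theorem}\label{ineff}
Suppose that all $\eta_j<1$.
\begin{enumerate}
\item[(i)] Two states form a dark pair for $\Phi^\eta$ if and only if they have the same output law and $(T_t\rho_+)(T_t\rho_-)=0$ for all $t$.
\item[(ii)] If $T$ is relaxing, then $\Phi^\eta$ is stable, and the law of its posterior state converges from every initial state to the unique invariant measure.
\item[(iii)] If, moreover, all channels are Wiener channels, then all output laws are equivalent, and $(*)$ holds almost surely for every two states.
\end{enumerate}
\end{theorem}

\begin{proof}
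(i) The support of $\Phi_t^\eta\rho$ lies almost surely in that of its mean $T_t\rho$. This proves sufficiency.

For necessity put $\xi_\pm=\Phi_t\rho_\pm$, and suppose that $\Tr(T_t\rho_+)(T_t\rho_-)>0$. As $\mathcal T$ is separable, there are points $a_\pm$ in the topological supports of the laws of $\xi_\pm$ with $\Tr a_+a_->0$. This inequality persists on a product of neighborhoods $\mathcal U_+\times\mathcal U_-$. The events $\{\xi_\pm\in\mathcal U_\pm\}$ have positive probability. By (\ref{mehler}) and Proposition \ref{rect}, the nonnegative variable $\Tr\xi_+(X_1)\xi_-(X_2)$ is not almost surely zero. Its conditional mean given $Y$ is $\Tr(\Phi_t^\eta\rho_+)(\Phi_t^\eta\rho_-)$. Hence the pair is not dark.

(ii) If $T$ relaxes to $\sigma$, then $\Tr(T_t\rho_+)(T_t\rho_-)\to\Tr\sigma^2>0$. By (i) there is no dark pair, and Theorem \ref{erg} applies.

(iii) In this case $\E[F(X)\mid Y]=(\Gamma(\sqrt\eta)F)(Y)$. By Proposition \ref{rect}, each event of positive probability has almost surely positive conditional probability. Apply this to the events $\{\Phi_t\sigma\in\mathcal U\}$, where $\sigma$ is any state and $\mathcal U$ runs through a countable base of $\mathcal T$. It follows that the conditional law of $\Phi_t\sigma$ has almost surely the same topological support as its unconditional law. The kernel of the mean of a random positive operator is the intersection of the kernels over this support. So $\Phi_t^\eta\sigma$ has almost surely the same support projection $Q_t$ as $T_t\sigma$.

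Now let $P^\sigma(A)=0$. By (\ref{markov}), $R(A_\omega)\le I-Q_t$ for $P$-almost every $\omega$. Using (\ref{markov}) again,
\begin{equation*}
P^\rho(A)\le\Tr(I-Q_t)T_t\rho\le\|T_t\rho-T_t\sigma\|\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

The strict inequality $\eta_j<1$ is needed. Take a qubit with three perfectly detected Wiener channels, where $L_j$ is $i$ times the $j$-th Pauli matrix and $K=3I/2$. Then $T$ relaxes. But $V_t$ is a random unitary, so any two orthogonal states form a dark pair.

\section{The watchdog effect}

1. Let $\mathcal H=L^2(\mathbb R^d)$, with position $q$, momentum $p$ and $z=(q,p)$. Consider
\begin{equation}\label{ham}
H=H_0+v(q),\qquad H_0=\tfrac12p\cdot\mu p+\tfrac12q\cdot\kappa q,\qquad v(q)=v_0(q)+\sum_{j\ge1}v_j(B_jq).
\end{equation}
Here $\mu$ is a positive definite matrix, $\kappa$ is any real symmetric matrix, and the sum is finite. The real function $v_0$ is bounded and measurable. Each $B_j:\mathbb R^d\to\mathbb R^{d_j}$ is linear and surjective, and $v_j\in L^{r_j}(\mathbb R^{d_j})$ is real, with $r_j\ge1$ and $r_j>d_j/2$. This includes the Coulomb interaction of any number of particles in $\mathbb R^3$. The continuous measurement of $q$ is described by
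\begin{equation}\label{pos}
\dd V_t+(iH+\tfrac12|q|^2)V_t\,\dd t=qV_t\cdot\dd X,
\end{equation}
with a $d$-dimensional Wiener process $X$. Other positive measurement strengths are reduced to this one by rescaling the coordinates.

We construct the solution from the motion under a random force. For a continuous path $w$ with $w_0=0$, let $U_t^0(w)$ be the unitary propagator of $H_0-q\cdot\dot w_t$. The gauge transformation $e^{iq\cdot w_t}$ defines it without differentiating $w$. The Heisenberg operators are
\begin{equation*}
z_t=U_t^0(w)^*zU_t^0(w)=S_tz+b_t(w),
\end{equation*}
where $S_t$ is the classical linear flow and $b_t(w)$ is the classical response to the force $\dot w$. We write $q_t$, $(S_tz)^q$ and $b_t^q$ for the position components. In the Appendix we show that $H-q\cdot\dot w_t$ has a unitary propagator $U_t(w)$, obtained for singular $v$ as the limit over truncations, and that
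\begin{equation}\label{short}
\varepsilon(t):=\sup_w\|U_t(w)-U_t^0(w)\|_{\mathrm{op}}\longrightarrow0\qquad(t\to0).
\end{equation}

For a Wiener path $w$, the propagator $U_t$ solves (\ref{pos}) with $iq$ in place of $q$ on the right, the potential being treated by Duhamel's formula. The unitary operator $\Gamma(-i)$, which multiplies the $n$-th Wiener chaos by $(-i)^n$, removes this factor $i$ and factorizes over time intervals. So $V_t\psi=\Gamma(-i)U_t\psi$ is an isometric cocycle solving (\ref{pos}).

In this section $\Phi$ denotes the resulting flow, observed through $Y$ with efficiency $\eta\in(0,1]$ in each coordinate. We write $\Phi^0$ for the same flow with $v=0$. By (\ref{short}),
\begin{equation}\label{close}
\E\|\Phi_t\delta-\Phi_t^0\delta\|\le2\varepsilon(t)\|\delta\|.
\end{equation}

\begin{theorem}\label{dog}
For every Hamiltonian (\ref{ham}) and every $\eta\in(0,1]$, the flow $\Phi$ is exponentially stable. If $\eta=1$, then for every initial state $\sigma$ the impurity $1-\Tr(\pi_t^\sigma)^2$ tends to zero exponentially fast, $P^\sigma$-almost surely.
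\end{theorem}

We shall verify (\ref{df}). The record determines the characteristic function of the state, and it also confines the state to a bounded region of phase space. Both facts come from one formula.

2. Let $W(u)=e^{iu\cdot z}$, $u\in\mathbb R^{2d}$. For $h\in L^2([0,t];\mathbb R^d)$ put $k_s=\sqrt\eta\int_0^sh$. The following is a form of the two-path formula of Feynman and Vernon \cite{FV}:
\begin{equation}\label{two}
\E\big[e^{i\int h\cdot\dd Y}\Tr W(u)\Phi_t\delta\big]
=e^{-\|h\|^2/2}\,\E\Tr\big[\delta\,U_t(w-k)^*W(u)U_t(w+k)\big].
\end{equation}
Indeed, averaging over $X'$ reduces it to the case $\eta=1$. In that case it follows from the identity
\begin{equation*}
\E\big[e^{i\int h\cdot\dd X}\,\overline{\Gamma(-i)F}\;\Gamma(-i)G\big]
=e^{-\|h\|^2/2}\,\E\big[\overline{F(w-k)}\,G(w+k)\big].
\end{equation*}
If $F,G$ are the stochastic exponentials of $f,g$, both sides equal
\begin{equation*}
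\exp\big(\langle f,g\rangle-\langle f,h\rangle+\langle h,g\rangle-\|h\|^2/2\big).
\end{equation*}
Both sides are bounded forms on $L^2$, the right one by the Cameron--Martin theorem, so the identity holds in general.

For $v=0$ the operator in (\ref{two}) is explicit. Put $J=\int_0^t\dot k_s\cdot q_s\,\dd s$. The commutators of the $q_s$ are scalars, so $U_t^0(w\pm k)=e^{i\varphi}U_t^0(w)e^{\pm iJ}$, with a phase $\varphi$ that is quadratic in $k$. By the Weyl relations,
\begin{equation}\label{weyl}
U_t^0(w-k)^*W(u)U_t^0(w+k)=e^{iJ}e^{iu\cdot z_t}e^{iJ}=e^{i(u\cdot z_t+2J)}.
\end{equation}

For all sufficiently small $t$ there is a linear map $u\mapsto h_u$ such that
\begin{equation}\label{control}
2\sqrt\eta\int_0^th_u(s)\cdot(S_sz)^q\,\dd s=u\cdot z,\qquad|h_u(s)|\le C|u|\,t^{-2},
\end{equation}
with $C$ independent of $t$. To see this, note that
\begin{equation*}
(S_sz)^q=(I+O(s^2))q+(s\mu+O(s^3))p,
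\end{equation*}
and try $h(s)=(a+bs/t)/t^2$ with $a,b\in\mathbb R^d$. Consider $t$ times the coefficient of $q$ in the integral, together with the coefficient of $p$. As $t\to0$ this pair tends to $(a+b/2,\ \mu(a/2+b/3))$, which is an invertible linear function of $(a,b)$.

\begin{proposition}\label{obs}
Let $Q$ be the orthoprojector onto finitely many Hermite functions, and let $\alpha>0$. There is $C<\infty$ such that for all $\delta\in\mathcal T$ and all Weyl operators $D$,
\begin{equation*}
\|QD^*\delta DQ\|\le\alpha\|\delta\|+C\,O_1(\delta).
\end{equation*}
\end{proposition}

\begin{proof}
Take $t\le1$ small. Use (\ref{two}) with $W(0)=I$ in place of $W(u)$, and with $h=h_u$. The left side has modulus at most $O_1(\delta)$. By (\ref{short}), (\ref{weyl}) and (\ref{control}), the operator on the right differs by at most $2\varepsilon(t)$ in norm from $e^{i\vartheta}W(u)$, where
\begin{equation*}
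\vartheta=2\sqrt\eta\int_0^th_u(s)\cdot b_s^q\,\dd s.
\end{equation*}
The variable $b_s^q$ is centered Gaussian with variance $O(s^3)$. So $\vartheta$ is centered Gaussian with variance at most $2C't|u|^2$, where $C'$ is independent of $t$. Therefore
\begin{equation*}
e^{-C't|u|^2}|\Tr\delta W(u)|\le e^{\|h_u\|^2/2}O_1(\delta)+2\varepsilon(t)\|\delta\|.
\end{equation*}
Given $N$ and $\alpha'>0$, a sufficiently small choice of $t$ now yields a constant $C$ with
\begin{equation*}
\sup_{|u|\le N}|\Tr\delta W(u)|\le\alpha'\|\delta\|+C\,O_1(\delta).
\end{equation*}
The modulus $|\Tr\delta W(u)|$ is at most $\|\delta\|$, and it is unchanged when $\delta$ is replaced by $D^*\delta D$. By Weyl's inversion formula, each matrix element of $D^*\delta D$ between Hermite functions is the integral of $\Tr D^*\delta DW(u)$ against a fixed Schwartz function. It remains to take $N$ large and then $\alpha'$ small.
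\end{proof}

\begin{proposition}\label{loc}
For every $\alpha>0$ there are a time $\tau>0$, an orthoprojector $Q$ onto finitely many Hermite functions, and a Weyl operator $D$ depending on the record on $[0,\tau]$, such that
\begin{equation*}
\E\Tr(I-Q)D^*(\Phi_\tau\rho)D\le\alpha\qquad\text{for all }\rho\in\mathcal S.
\end{equation*}
\end{proposition}

\begin{proof}
Choose $\tau$ so small that (\ref{control}) holds and $2\varepsilon(\tau)\le\alpha/2$. By (\ref{control}) there is $h$, depending linearly on $u$, with
\begin{equation*}
u\cdot S_\tau z+2\sqrt\eta\int_0^\tau h(s)\cdot(S_sz)^q\,\dd s=0.
\end{equation*}
Define a random vector $\zeta$ by $u\cdot\zeta=-\int h\cdot\dd Y$. Let $D$ be the Weyl operator with $DzD^*=z-\zeta$. For the flow $\Phi^0$, the left side of (\ref{two}) is then the characteristic function of the state $\E[D^*(\Phi_\tau^0\rho)D]$. By the choice of $h$, the operator (\ref{weyl}) is a scalar. So this state does not depend on $\rho$. Choose $Q$ so that the state has mass at most $\alpha/2$ on $I-Q$, and apply (\ref{close}).
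\end{proof}

3. We combine the two estimates.

\begin{proof}[Proof of Theorem \ref{dog}]
Take $\tau,Q,D$ from Proposition \ref{loc} with $\alpha=1/64$, and put $\widetilde\delta=D^*(\Phi_\tau\delta)D$. Apply (\ref{gentle}) to the images of $\delta_+$ and $\delta_-$. The Schwarz inequality gives
\begin{equation*}
\E\|\widetilde\delta-Q\widetilde\delta Q\|\le2\sqrt\alpha\,\|\delta\|=\tfrac14\|\delta\|.
\end{equation*}
Next apply Proposition \ref{obs}, with $\alpha=1/4$, to $\Phi_\tau\delta$ for each record:
\begin{equation*}
\E\|Q\widetilde\delta Q\|\le\tfrac14\E\|\Phi_\tau\delta\|+C\,\E O_1(\Phi_\tau\delta)\le\tfrac14\|\delta\|+C\,O_{\tau+1}(\delta).
\end{equation*}
Since $\E\|\Phi_{\tau+1}\delta\|\le\E\|\widetilde\delta\|$, condition (\ref{df}) holds with $t_0=\tau+1$ and $\theta=1/2$. Proposition \ref{DF} gives exponential stability.

Now let $\eta=1$, and write $\sigma=\sum_i\lambda_i\rho_i$ with pure states $\rho_i$ and $\lambda_i>0$. Each $\pi_t^{\rho_i}$ is pure, so
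\begin{equation*}
1-\Tr(\pi_t^\sigma)^2\le2\|\pi_t^\sigma-\pi_t^{\rho_i}\|.
\end{equation*}
The right side decays exponentially $P^{\rho_i}$-almost surely. This holds for every $i$, and $P^\sigma=\sum_i\lambda_iP^{\rho_i}$.
\end{proof}

In particular, fix one faithful state $\sigma$. Whatever the true initial state may be, the posterior state is exponentially close to $\pi_t^\sigma$, which is computed from the record alone.

\section{Appendix}

We construct $U_t(w)$ and prove (\ref{short}). The argument is Kato's method of smooth perturbations \cite{Kato}, combined with a dyadic decomposition as in \cite{CK}. No constant below depends on $w$.

1. Suppose first that all the $v_j$ are bounded. Then
\begin{equation}\label{dyson}
U_t=U_t^0\sum_{n\ge0}(-i)^n\int_{0<s_1<\dots<s_n<t}v(q_{s_n})\cdots v(q_{s_1})\,\dd s_1\cdots\dd s_n
\end{equation}
is unitary. We estimate this series in terms of $\|v_0\|_\infty$ and $\|v_j\|_{r_j}$ only. Put $g_j=|v_j|^{1/2}$ and $B_0=I$.

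Let $j\ge1$. Each of the vectors $B_jq_s$ and $B_jq_{s'}$ has commuting components. Their mutual commutators form $i$ times a scalar matrix
\begin{equation*}
\pm(s-s')B_j\mu B_j^{\mathsf T}+O(|s-s'|^3),
\end{equation*}
which is invertible for small $s-s'\ne0$. By the Stone--von Neumann theorem they become, after a linear change of variables, a multiple of the canonical pair on $\mathbb R^{d_j}$. For the canonical pair and $r\ge1$ one has $\|f(q)g(p)\|_{\mathrm{op}}\le C\|f\|_{2r}\|g\|_{2r}$ \cite[Theorem 4.1]{Sim}. Hence
\begin{equation}\label{disp}
\|g_j(B_jq_s)\,g_j(B_jq_{s'})\|_{\mathrm{op}}\le C\|v_j\|_{r_j}|s-s'|^{-d_j/2r_j}.
\end{equation}

For a short time interval $E$ define
\begin{equation*}
G_E:\mathcal H\to\bigoplus_{j\ge0}L^2(E;\mathcal H),\qquad(G_E\psi)_j(s)=g_j(B_jq_s)\psi.
\end{equation*}
The exponent in (\ref{disp}) is integrable. The Schur test, applied to each component composed with its adjoint, gives $\|G_E\|^2\le C|E|^\alpha$ for some $\alpha>0$.

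2. Write $G=G_{[0,t]}$, and let $\mathcal V$ be the part $s>s'$ of the integral operator $GG^*$. Up to a null set, the triangle $s>s'$ is the disjoint union, over $n\ge1$, of $2^{n-1}$ squares of side $2^{-n}t$. Squares of the same size have disjoint projections on both axes. A square $E\times E'$ contributes the block $G_EG_{E'}^*$. Therefore
\begin{equation*}
\|\mathcal V\|\le\sum_{n\ge1}C(2^{-n}t)^\alpha\le C't^\alpha.
\end{equation*}
Let $\Sigma$ be multiplication by the signs of $v_j(B_jq_s)$. For $n\ge1$ the $n$-th integral in (\ref{dyson}) equals $G^*\Sigma(\mathcal V\Sigma)^{n-1}G$. Its norm is at most $(C''t^\alpha)^n$, so $\varepsilon(t)=O(t^\alpha)$.

For unbounded $v_j$, replace them by $v_j1_{\{|v_j|\le N\}}$, keeping $\Sigma$ fixed. The difference of two of the corresponding operators $G_E$ obeys the same bound, with a constant controlled by the $L^{r_j}$ norms of the tails. By the dyadic decomposition, the operators $\mathcal V$ then also form a Cauchy family as $N\to\infty$. So the unitaries (\ref{dyson}) converge in norm, uniformly in $w$, for small $t$. By the cocycle identity they converge for all $t$. The limit is the required unitary cocycle, and it satisfies (\ref{short}).

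\end{document}
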